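\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}

\title{Eight-partitioning points in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\R^3$ in general position. How quickly can one find three planes that leave at most $n/8$ points of $P$ in each open octant?
Such planes exist by a theorem of Hadwiger from 1966.
Aronov, Basit, Ramesh, Tasinato and Wagner [SoCG 2024] computed them in $O(n^{7/3})$ time, up to logarithmic factors, and asked whether their bound can be improved.
We give a deterministic $O(n\log n)$ time algorithm.
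One may prescribe either the normal of one plane or the direction of the line in which two of the planes meet.
The main ingredient is a sidedness oracle that evaluates a winding number in linear time, without constructing the curve along which it is taken.
\end{abstract}

\section{Introduction}
Every planar point set can be cut into quarters by two lines, and Megiddo~\cite{meg85} showed how to find them in linear time.
Gr\"unbaum~\cite{grunbaum} asked whether $d$ hyperplanes can always cut a mass in $\R^d$ into $2^d$ equal parts.
Hadwiger~\cite{hadwiger} proved this for $d=3$.
The statement fails for $d\ge5$~\cite{avis} and, by a recent preprint, for $d=4$~\cite{soberon}.
We are concerned with the algorithmic side of the three-dimensional case.

A point set in $\R^3$ is in \emph{general position} if no four of its points are coplanar.
An \emph{eight-partition} of a set of $n$ points consists of three planes such that each of the eight open octants contains at most $n/8$ of the points.

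\begin{problem}
Given $n$ points in $\R^3$ in general position, how fast can an eight-partition be computed?
\end{problem}

The first algorithms, from the 1980s, needed roughly $n^6$ time (see~\cite{ydep,abrtw}).
The best previous one is due to Aronov, Basit, Ramesh, Tasinato and Wagner~\cite{abrtw}.
It allows the normal of one plane to be prescribed, and runs in $O(n\,h_2(n))$ time up to logarithmic factors, where $h_2(n)$ is the maximum number of halving lines of $n$ points in the plane.
Dey's bound~\cite{dey} makes this about $n^{7/3}$, and a recent preprint~\cite{openai} lowers the exponent by an unspecified $\varepsilon>0$.
No progress on halving lines can make it subquadratic, since $h_2(n)=\Omega(n)$.
Aronov et al.\ asked whether $o(n\,h_2(n))$ time is possible.
We prove the following.

\begin{theorem}\label{thm:normal}
Given $n$ points in $\R^3$ in general position and a nonzero vector $u$, an eight-partition in which one plane has normal $u$ can be computed deterministically in $O(n\log n)$ time.
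\end{theorem}

Aronov et al.\ also proved that one may instead prescribe the direction of the line in which two of the planes meet, and asked whether this variant leads to an efficient algorithm. It does.

\begin{theorem}\label{thm:direction}
Given $n$ points in $\R^3$ in general position and a nonzero vector $u$, such that no plane parallel to $u$ contains three of the points, an eight-partition in which two planes meet in a line parallel to $u$ can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

Our strategy comes from the work of Pilz and Schnider~\cite{ps} on bisecting lines.
They rotate a plane and encode the crossings of median levels in an invariant, the \emph{trace}, that can change only at a solution.
The trace serves as a sidedness oracle for a parametric search~\cite{meg83}.
They compute it by walking along median levels, and such a walk is what we must avoid.
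We show that in our setting the sign changes occur in a restricted order, so that the trace can be read off from one special plane, which can be found in linear time.

\subparagraph*{Preliminaries.}
We work in the real RAM, and represent angles by direction vectors.
Throughout, $k=\lfloor n/8\rfloor$.
We will add $O(1)$ points to the input to reach convenient cardinalities, while still requiring at most $k$ points in each octant.
To keep general position, the new points are placed symbolically~\cite{sos}.
This is possible because all our tests are signs of bounded-degree polynomials in the coordinates of $O(1)$ points.

Besides linear-time selection, we use two tools. For fixed $d$ and $\varepsilon>0$, both can be computed deterministically in $O(m)$ time.
An \emph{$\varepsilon$-cutting} for $m$ hyperplanes is a subdivision of $\R^d$ into $O(1)$ possibly unbounded simplices, the interior of each meeting at most $\varepsilon m$ of the hyperplanes~\cite{chazelle}.
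A hyperplane that misses the interior of a simplex either contains or misses each of its relatively open faces.
An \emph{$\varepsilon$-approximation} of a family of $m$ affine functions on $\R^d$ is a subfamily of size $O(1)$ such that, for all $t$ and $c$, the proportions of functions $\varphi$ with $\varphi(t)\le c$ in the family and in the subfamily differ by at most $\varepsilon$~\cite{cm}.

\subparagraph*{Related work.}
Yao, Dobkin, Edelsbrunner and Paterson~\cite{ydep} rediscovered Hadwiger's theorem and used it for range searching.
The algorithm of Aronov et al.~\cite{abrtw} follows Hadwiger's proof.
It splits the points into two halves, constructs the curve of all planes that bisect both, and searches among pairs of points of this curve by means of winding numbers.
We use the same search space and the same winding argument.
The curve can have $\Theta(n\,h_2(n))$ vertices~\cite{abrtw}, and we never construct it.

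Prune-and-search gives linear-time algorithms for planar ham-sandwich cuts~\cite{meg85,lms} and for orthogonal four-partitions~\cite{fm}; our way of discarding points follows these works.
For well-separated sets in any fixed dimension, ham-sandwich cuts are unique~\cite{bhj,sz} and can be found in linear time~\cite{bereg}.
The balance point of Section~\ref{sec:four} is such a cut in $\R^4$, obtained by giving the points of $Q_i$ the extra coordinate $(-1)^i$.
We include direct proofs of the facts that we need about it.

\section{A Sidedness Oracle}\label{sec:oracle}
We first study four point sets that are separated by two planes.
We then describe the search space for Theorem~\ref{thm:normal}, and show how to decide in linear time which part of it to keep.

\subsection{Four classes in four quadrants}\label{sec:four}
Let $Q_1,\dots,Q_4$ be nonempty sets whose union is in general position, and which lie in the open quadrants
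\[
\{x>0,y>0\},\quad \{x<0,y>0\},\quad \{x<0,y<0\},\quad \{x>0,y<0\},
\]
respectively. One of the four sets is allowed to touch the boundary of its quadrant.
Fix a rank $r_i$ for each set, and let $M_i(a,b)$ be the $r_i$-th smallest value of $z-ax-by$ on $Q_i$.
In our applications $M_i$ is the median; other ranks arise only in the recursion below.
We compare \emph{opposite} classes by setting
\[
f=M_1-M_3,\qquad g=M_2-M_4 .
\]
These functions are continuous and piecewise linear.
By the signs of the coordinates, $f$ decreases in both $a$ and $b$, while $g$ increases in $a$ and decreases in $b$, all at rates bounded away from $0$ and $\infty$.
Hence their zero sets are graphs $a=a_f(b)$ and $a=a_g(b)$, where $a_f$ is a decreasing and $a_g$ an increasing bijection of $\R$.
The two graphs cross in exactly one point $(a^*,b^*)$, which we call the \emph{balance point}.

\begin{lemma}\label{lem:order}
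Let $(a,b)\ne(a^*,b^*)$. If $f,g\ge0$ at $(a,b)$, then $b<b^*$. If $f,g\le0$ at $(a,b)$, then $b>b^*$.
\end{lemma}
\begin{proof}
The first assumption says that $a_g(b)\le a\le a_f(b)$. This forces $b\le b^*$, and $b=b^*$ would force $a=a^*$. The second case is symmetric.
\end{proof}

To compute the balance point, we use a standard pruning step in the style of~\cite{meg84}.

\begin{lemma}\label{lem:prune}
Let $d\le2$, and let $m\ge75$ affine functions on $\R^d$ be given, no four of which agree at any point, together with a rank $r$.
Let $t\in\R^d$ be an unknown point whose position relative to any hyperplane is reported by an oracle.
With $O(1)$ oracle calls and $O(m)$ time, we can find $m/4$ functions whose values at $t$ are all larger, or all smaller, than the $r$-th smallest value at $t$.
\end{lemma}
\begin{proof}
By symmetry, assume $r\le(m+1)/2$.
Sort a $\frac1{100}$-approximation $A$ by the values at $t$, using $O(1)$ calls, and let $\varphi_0$ be its element in position $\lceil 3|A|/5\rceil$.
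At least $0.59m\ge r$ functions have value at most $\varphi_0(t)$, and at least $0.39m-3$ have a larger value.
Compute a $\frac1{10}$-cutting for the hyperplanes $\{\varphi=\varphi_0\}$, omitting those $\varphi$ for which $\varphi-\varphi_0$ is constant.
With $O(1)$ calls, find a simplex and its relatively open face that contains $t$.
This reveals the sign of $\varphi(t)-\varphi_0(t)$ for all but $m/10$ functions.
At least $0.29m-3\ge m/4$ of the revealed signs are positive.
\end{proof}

\begin{lemma}\label{lem:balance}
The balance point of four sets with $m$ points in total can be computed in $O(m)$ time.
\end{lemma}
\begin{proof}
We first locate the balance point relative to a given line $\ell$ of the $(a,b)$-plane.
Suppose that $\ell$ is vertical or has nonnegative slope; otherwise, exchange the roles of $f$ and $g$.
Then $f$ is strictly monotone along $\ell$ and has a unique zero $q$ on it.
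Evaluating $f$ at a point of $\ell$ takes two selections and tells us on which side $q$ lies.
So we can apply Lemma~\ref{lem:prune}, with $d=1$, to the larger of $Q_1$ and $Q_3$, discard the points it returns, and adjust the rank.
The new function $f$ still vanishes at $q$, and its zero on $\ell$ is still unique.
Repeating this until $O(1)$ points remain, we find $q$ in $O(m)$ total time.

The curve $\{f=0\}$ crosses $\ell$ only at $q$, and $g$ decreases strictly along this curve as $b$ grows.
Thus the sign of $g(q)$, computed from the sets before this pruning, gives the position of the balance point relative to $\ell$.

With this oracle, we apply Lemma~\ref{lem:prune}, with $d=2$, to the largest of the four sets.
Discarding the returned points and adjusting the rank does not change any $M_i(a^*,b^*)$.
By uniqueness, it does not change the balance point.
Each round takes linear time and removes a constant fraction of the points, and instances of constant size are solved directly.
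\end{proof}

\subsection{Pairs of bisectors}\label{sec:pairs}
Let $R\subset\{x>0\}$ and $B\subset\{x<0\}$ be sets of red and blue points, each of odd size, with $m$ points in total and in general position.
For every angle $\theta$, there is a unique function of the form
\[
h_\theta=y\cos\theta+z\sin\theta-ax-c
\]
that has median $0$ on both $R$ and $B$.
Indeed, as $a$ grows, the red median decreases and the blue median increases, both without bound.
The function $h_\theta$ depends continuously on $\theta$ and satisfies $h_{\theta+\pi}=-h_\theta$.
It can be computed in $O(m)$ time, exactly as the point $q$ above.

The plane $h_\theta=0$ contains a red point, a blue point, and at most one further point.
If there is a further point, we call $\theta$ an \emph{event}.
There are finitely many events modulo $\pi$, and between two consecutive ones the sign of $h_\theta$ at each point is constant.
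Given $\theta$, we can find in $O(m)$ time angles $\theta^-<\theta<\theta^+$ such that $[\theta^-,\theta^+]$ contains no event except possibly $\theta$.
To do so, rotate the plane $h_\theta=0$ about each of the at most two red--blue pairs on it, and stop short of the first new point that is hit in either direction.

For the rest of this section, let $|R|=4k_R+3$ and $|B|=4k_B+3$.
A pair of angles $(\alpha,\beta)$ defines four open quadrants $\{\sigma h_\alpha>0,\ \tau h_\beta>0\}$, indexed by signs $\sigma,\tau$.
For $C\in\{R,B\}$, a quadrant is \emph{overfull} if it contains more than $k_C$ points of $C$.
An open side of either plane contains at most $2k_C+1$ points of $C$, so two adjacent quadrants are never both overfull for $C$.
Let $\psi_{\sigma\tau}$ be the $(k_C+1)$-th largest value of $\min(\sigma h_\alpha,\tau h_\beta)$ on $C$, and put
\[
F_C(\alpha,\beta)=\sum_{\sigma,\tau}\sigma\tau\max(0,\psi_{\sigma\tau}) .
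\]
This continuous function is positive if the quadrant $++$ or $--$ is overfull, negative if $+-$ or $-+$ is overfull, and zero otherwise.
Our goal is therefore a zero of $F=(F_R,F_B)$. We have
\begin{equation}\label{eq:sym}
F(\alpha,\beta)=F(\beta,\alpha)=-F(\alpha,\beta+\pi).
\end{equation}
Moreover, both coordinates of $F(\alpha,\alpha)$ are positive, since at most two points of $C$ lie on the plane $h_\alpha=0$, and so one side contains $2k_C+1$ points of $C$.

Let $K^+=[0,\infty)^2$ and $K^-=(-\infty,0]^2$.
As $\beta$ runs from $\alpha$ to $\alpha+\pi$, the point $F(\alpha,\beta)$ travels from $K^+$ to $K^-$, and its coordinates may change sign very often.
The next lemma is our key observation: once this path has visited $K^-$, it does not return to $K^+$.

\begin{lemma}\label{lem:noreturn}
Suppose that $\alpha$ is not an event. In $O(m)$ time we can compute $\alpha^*\in(\alpha,\alpha+\pi)$ such that
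\begin{enumerate}
\item $F(\alpha,\beta)\notin K^-$ for $\alpha\le\beta<\alpha^*$;
\item $F(\alpha,\beta)\notin K^+$ for $\alpha^*<\beta\le\alpha+\pi$;
\item $F(\alpha,\alpha^*)$ is zero or lies outside $K^+\cup K^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the affine coordinates $x$, $Y=h_\alpha$ and $Z=z\cos\alpha-y\sin\alpha$.
The planes $x=0$ and $Y=0$ define four classes as in Section~\ref{sec:four}.
The red classes $Q_1,Q_4$ have $2k_R+1$ points each, and the blue classes $Q_2,Q_3$ have $2k_B+1$ points each.
Compute their balance point with respect to medians.
For $\alpha<\beta<\alpha+\pi$ we have
\[
h_\beta/\sin(\beta-\alpha)=Z-ax-bY-c\qquad\text{with } b=-\cot(\beta-\alpha)
\]
and some $a,c$. Here $b$ increases from $-\infty$ to $\infty$ with $\beta$. Let $\alpha^*$ be the angle with $b=b^*$.

Let $\mu_i=M_i(a,b)-c$. The red quadrant $+-$ is overfull exactly if $\mu_1<0$, and the red quadrant $-+$ exactly if $\mu_4>0$.
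So $F_R\ge0$ means $\mu_1\ge0\ge\mu_4$. Likewise, $F_B\ge0$ means $\mu_2\ge0\ge\mu_3$.
Thus $F(\alpha,\beta)\in K^+$ implies $f=\mu_1-\mu_3\ge0$ and $g=\mu_2-\mu_4\ge0$.
By Lemma~\ref{lem:order}, either $\beta<\alpha^*$ or $(a,b)$ is the balance point.
In the latter case $\beta=\alpha^*$ and $f=g=0$, so all $\mu_i$ vanish and $F(\alpha,\beta)=0$.
The argument for $K^-$ is symmetric.
The cases $\beta=\alpha$ and $\beta=\alpha+\pi$ follow from~\eqref{eq:sym} and the positivity on the diagonal.
\end{proof}

\subsection{Traces}
Consider a path in $\R^2\setminus\{0\}$.
Extend it at each end by the straight segment that joins the endpoint to its sign vector in $\{-1,0,1\}^2$.
The \emph{trace} of the path is the total change of argument along the extended path, divided by $\pi/4$.
It is an integer, it is additive under concatenation, and for a closed path it is eight times the winding number.
If a path avoids $K^+$, or avoids $K^-$, then so does its extension.
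The argument has a continuous branch on the complement of that quadrant, so the trace is then determined by the sign vectors of the two endpoints.

Rotate the coordinates about the $x$-axis so that $0$ is not an event, and let
\[
T=\{(\alpha,\beta):0\le\alpha\le\beta\le\pi\}.
\]
A convex polygon in $T$ is \emph{admissible} if each side lies on the diagonal or on a line $\alpha=\theta$ or $\beta=\theta$, where $\theta$ is not an event.
If $F$ has no zero on its boundary, its \emph{index} is the winding number of $F$ along the counterclockwise boundary.
The index is additive under subdivision, and a polygon of nonzero index contains a zero of $F$.

\begin{lemma}\label{lem:odd}
If $F$ has no zero on the boundary of $T$, then the index of $T$ is odd.
\end{lemma}
\begin{proof}
Let $t$ be the trace of $\beta\mapsto F(0,\beta)$ on $[0,\pi]$.
This path leads from signs $(1,1)$ to signs $(-1,-1)$, so $t\equiv4\pmod 8$.
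The diagonal has trace $0$, and the left side, traversed downwards, has trace $-t$.
By~\eqref{eq:sym} we have $F(\alpha,\pi)=-F(0,\alpha)$, so the top side also has trace $-t$.
The index is $-2t/8$, which is odd.
\end{proof}

\begin{corollary}\label{cor:oracle}
Given an admissible polygon, we can in $O(m)$ time either find a zero of $F$ on its boundary, or certify that there is none and compute its index.
\end{corollary}
\begin{proof}
A side on the diagonal has no zero and has trace $0$.
For a side $\{\alpha\}\times J$, compute $\alpha^*$ by Lemma~\ref{lem:noreturn}.
If $\alpha^*\in J$, test whether $F(\alpha,\alpha^*)=0$.
Unless this yields a zero, the side consists of at most two pieces, on each of which $F$ avoids a known one of $K^+$ and $K^-$.
So the side has no zero, and at most three evaluations of $F$ give its trace.
Horizontal sides reduce to this case by $F(\alpha,\beta)=-F(\beta,\alpha+\pi)$.
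\end{proof}

\section{The Algorithm}\label{sec:algorithm}
We now have a linear-time oracle, but no list of events on which to run a binary search.
Instead, we search until most points have a constant sign under $h_\theta$, and then delete a constant fraction of the points.

\subsection{A general framework}
The framework takes the following input:
\begin{enumerate}
\item sets $R\subset\{x>0\}$ and $B\subset\{x<0\}$ of odd size, which define $h_\theta$, and a set $S\supseteq R\cup B$ of $m$ points in general position;
\item a closed interval $I\subseteq[0,\pi]$;
\item a sidedness oracle that, given $\theta$ in the interior of $I$, either stops the procedure or replaces $I$ by a nondegenerate closed subinterval that does not have $\theta$ in its interior.
\end{enumerate}
As in~\cite{ps}, the oracle need not be monotone.
We simply regard every angle in the interior of the current interval as a possible value of the unknown parameter.
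Comparisons with values outside this interior need no call.

\paragraph{Following a median.}
We parametrize $(0,\pi)$ by $b=-\cot\theta$.
Suppose that we are given at most $m$ affine functions of $b$, odd in number, no four of which agree anywhere.
Apply Lemma~\ref{lem:prune} repeatedly, adjusting the rank, and finally compare all of the $O(1)$ remaining functions.
This takes $O(\log m)$ calls and $O(m)$ time.
Afterwards, the set of functions that attain the median is known and is the same throughout the interior of $I$.

\paragraph{Following the bisectors.}
Write $h_\theta/\sin\theta=z-ax-by-c$, and let $L(b)=(a,b,c)$.
A point $p$ lies on the plane $h_\theta=0$ exactly if $L(b)$ lies on the \emph{dual plane} $c=z_p-ax_p-by_p$.
By general position, at most three dual planes pass through any point.

\begin{lemma}\label{lem:plane}
Let $E$ be a plane in $(a,b,c)$-space. With $O(\log m)$ calls and $O(m)$ time, we can shrink $I$ so that the position of $L(b)$ relative to $E$ is known and constant in the interior of $I$.
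\end{lemma}
\begin{proof}
If $b$ is constant on $E$, one call suffices.
Otherwise, $E$ meets the slice at each value $b$ in a line $E_b$ of fixed direction in the $(a,c)$-plane.
In this slice, the red dual planes are lines of negative slope and the blue ones are lines of positive slope.
So the red median level is decreasing, the blue median level is increasing, and they cross at $L(b)$.

Assume that $E_b$ is vertical or has nonpositive slope; otherwise, exchange the colors.
All blue lines cross $E_b$ in the same sense.
Hence the blue level crosses $E_b$ exactly once, at the median $q(b)$ of these crossings.
The position of each crossing along $E_b$, measured by $a$ (or by $c$ if $E_b$ is vertical), is an affine function of $b$.
Following their median, we make $q(b)$ an affine function on $I$.

Now the position of $q(b)$ relative to each red dual plane changes at no more than one value of $b$.
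A binary search on these values, using selection, removes them from the interior of $I$ with $O(\log m)$ calls and $O(m)$ time.
We then know whether $q(b)$ is below, on, or above the red level.
Accordingly, $L(b)$ lies to the right of $q(b)$ on the blue level, equals $q(b)$, or lies to the left of it.
This determines its position relative to $E$.
\end{proof}

\begin{theorem}\label{thm:framework}
Unless the oracle stops the procedure, $O(\log m)$ calls and $O(m)$ further time suffice to shrink $I$ and to find a set $U\subseteq S$ with $|U|\le m/64+9$, such that every point of $S\setminus U$ has a constant nonzero sign under $h_\theta$ for $\theta\in I$.
\end{theorem}
\begin{proof}
Compute a $\frac1{64}$-cutting for the dual planes of $S$, and apply Lemma~\ref{lem:plane} to the $O(1)$ planes spanned by its facets.
In the interior of $I$, the point $L(b)$ now stays in one known relatively open face of one simplex.
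A dual plane that meets this face either meets the interior of the simplex or contains the face.
So there are at most $m/64+3$ such planes.
Let $U$ consist of the corresponding points, together with the at most six points on which $h_\theta$ vanishes at an endpoint of $I$.
For the other points, continuity shows that the sign is constant.
\end{proof}

\subsection{Applying the framework}
Let $|R|=4k_R+3$, $|B|=4k_B+3$ and $S=R\cup B$.
We look for a zero of $F$ in $T$, and halt as soon as Corollary~\ref{cor:oracle} reports one.
As long as $m$ exceeds a suitable constant, we proceed as follows.

\paragraph{The oracle.}
Suppose that we have an admissible polygon of nonzero index, in which one of the two coordinates ranges over an interval $I$ whose endpoints are not events.
Given $\theta$ in the interior of $I$, compute $\theta^-$ and $\theta^+$, clipped to $I$, and cut the polygon at these two values.
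This gives at most three admissible polygons.
We compute their indices in $O(m)$ time and keep one of nonzero index.
If it is an outer one, we have answered the call.
If it is the middle one, we stop the framework, since its conclusion already holds with $U$ the set of at most three points on the plane $h_\theta=0$.
We refer to one run of the framework with this oracle as \emph{narrowing} the interval. It takes $O(m\log m)$ time.

\paragraph{Finding a rectangle.}
We start with $T$, which has nonzero index by Lemma~\ref{lem:odd}, and narrow the range of $\beta$ to $J=[\beta_0,\beta_1]$.
The resulting polygon is the union of the rectangle $[0,\beta_0]\times J$ and the triangle $T\cap(J\times J)$.
Let $C$ be the larger color class.
On the triangle, all points of $C\setminus U$ lie in the quadrants $++$ and $--$.
There are more than $2k_C$ such points, so one of these quadrants is overfull.
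Hence the triangle contains no zero, and the rectangle has nonzero index.

\paragraph{Deleting points.}
From now on we maintain subsets of the original color classes, still called $R$ and $B$ and of sizes $3$ modulo $4$, and a rectangle $I\times J\subseteq T$.
The invariant is:
\begin{enumerate}
\item the rectangle is admissible and has nonzero index;
\item on the rectangle, $h_\alpha$, $h_\beta$ and the signs of $F_R$ and $F_B$ are the same as for the original sets.
\end{enumerate}
In one round, we narrow $I$ and then $J$.
Let $U$ be the union of the two exceptional sets, and let $C$ be the larger color class. Then
\[
|U|\le m/32+18\le m/16\le |C|/8=k_C/2+3/8 .
\]
Each point of $C\setminus U$ stays in one open quadrant throughout the rectangle.
The rectangle contains a zero of $F$, so each quadrant holds at most $k_C$ of these points.
Consequently, each quadrant holds at least
\[
(4k_C+3)-|U|-3k_C\ge k_C/2
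\]
of them. We delete $s=\lfloor k_C/2\rfloor$ of these points from each quadrant, and replace $k_C$ by $k_C-s$.

For $\theta\in I\cup J$, each open side of $h_\theta=0$ loses $2s$ points of $C$, and no point on the plane is deleted.
So $h_\theta$ still has median $0$ on both classes and, by uniqueness, is unchanged. The events in $I\cup J$ are unchanged as well.
On the rectangle, every quadrant count of $C$ drops by $s$, as does the threshold $k_C$.
So the signs of $F_R$ and $F_B$ are unchanged.
The old and the new map are then linearly homotopic in $\R^2\setminus\{0\}$ along the boundary, and the index is the same.
Thus the invariant is maintained.

A round deletes $4s\ge(|C|-7)/2\ge m/5$ points, so the running times of the rounds form a geometric series.
When $m$ is bounded by a constant, we list the $O(1)$ events in $I$ and $J$.
Together with the endpoints they form a grid, and the signs of $F$ are constant on its relatively open cells.
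The zero set of $F$ is nonempty and closed, so it contains a grid point, which we find by testing all of them.
(An input of constant size is handled in the same way, with $I=J=[0,\pi]$.)
We have shown the following.

\begin{theorem}\label{thm:two}
Let $R\subset\{x>0\}$ and $B\subset\{x<0\}$ have sizes $4k_R+3$ and $4k_B+3$, with $m$ points in total and in general position.
In $O(m\log m)$ time we can find two planes such that each open quadrant contains at most $k_R$ points of $R$ and at most $k_B$ points of $B$.
\end{theorem}

To obtain Theorem~\ref{thm:normal}, let $u$ be the direction of the $x$-axis, and take as the first plane $x=0$, translated so that it passes through a median point.
Each open side contains at most $\lfloor n/2\rfloor\le4k+3$ points.
Ignore the points on the plane, add $O(1)$ points so that each side has exactly $4k+3$, and apply Theorem~\ref{thm:two}.
The three normals are linearly independent, because $F(\alpha,\beta)\ne0$ whenever $\alpha\equiv\beta\pmod\pi$.

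\subsection{Prescribing a direction}
We turn to Theorem~\ref{thm:direction}. Let $u$ be vertical, and add points so that the input set $P$ has $8k+7$ points.

A \emph{frame} is a pair of crossing vertical planes, with cyclically numbered quadrants, such that each open quadrant contains at most $2k+1$ points.
At most four points lie on the two planes.
Hence all open quadrants contain exactly $2k+1$ points, except possibly one that contains $2k$.
A \emph{completion} of the frame is a tuple $(Q_1,\dots,Q_4)$ of subsets of $P$ of size $2k+1$, where $Q_i$ lies in the $i$-th closed quadrant and includes all points of the open one.
After an affine change of $x$ and $y$, we are in the setting of Section~\ref{sec:four}.
The \emph{twist} of the completion is the sign of $M_1-M_2$ at the balance point, taken with respect to medians.

The balance point describes the unique linear function $\lambda(x,y)$ for which $z-\lambda$ has equal medians on opposite classes.
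So the twist depends only on the tuple, and not on the frame.
It can be computed in $O(n)$ time, and it is negated when the tuple is shifted cyclically by one position.
If it is zero, one plane bisects all four classes and we are done.
We therefore assume that every twist we compute is nonzero.

\begin{lemma}\label{lem:finish}
Given a frame and two completions with opposite twists, we can find in $O(n\log n)$ time a plane that forms an eight-partition with the frame.
\end{lemma}
\begin{proof}
The completions differ in only one class.
After renumbering, they are $(Q_1,Q_2,Q_3,Q_4)$ and $(Q_1,Q_2,Q_3,Q_4')$.
Consider the bisectors $h_\theta$ of $R=Q_1$ and $B=Q_3$; these correspond to the points of the curve $\{f=0\}$.
Let $\mu_2,\mu_4,\mu_4'$ be the medians of $h_\theta/\sin\theta$ on $Q_2,Q_4,Q_4'$.
The functions $\mu_2-\mu_4$ and $\mu_2-\mu_4'$ are strictly decreasing in $\theta$, and they vanish at the respective balance points.
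Let $I$ be the interval between their zeros.
At the endpoints of $I$, the signs of $-\mu_2$ are the two twists. So $\mu_2$ has a zero in $I$.

At any such zero, one of $\mu_4,\mu_4'$ is nonnegative and the other is nonpositive.
Hence $Q_4\cap Q_4'$ has at most $k$ points on each open side of the plane $h_\theta=0$.
The same holds for $Q_1$, $Q_2$ and $Q_3$, so this plane is a solution.

To find a zero, apply Theorem~\ref{thm:framework} to $S=Q_1\cup Q_2\cup Q_3$.
The oracle evaluates $\mu_2$, stops if it is zero, and otherwise keeps a side on which $\mu_2$ changes sign.
Let the largest of the three classes have $2j+1$ points.
Since some plane in the interval bisects it, it has at least $j+1-|U|\ge j/2$ points outside $U$ on each side, provided that $|S|$ is large.
Deleting $\lfloor j/2\rfloor$ of them from each side changes neither $h_\theta$ nor the sign of $\mu_2$ on the interval.
We repeat until $O(1)$ points remain, and then test all planes through one point of each class.
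The running times again form a geometric series.
\end{proof}

It remains to find such a frame. We rotate the first plane, and then the second.

\paragraph{The first plane.}
Let $\ell_\theta=x\cos\theta+y\sin\theta-c$ have median $0$ on $P$.
Call $\theta$ \emph{critical} if $\ell_\theta$ vanishes at two points, and assume that $0$ is not critical.
For noncritical $\theta$, each side has $4k+3$ points.
As in Section~\ref{sec:pairs}, a unique vertical plane passes through one point of each side and bisects both sides, and it can be found in linear time.
This gives a frame with a unique completion.
We number its quadrants counterclockwise, so that $Q_1$ and $Q_4$ lie on the positive side of $\ell_\theta$.
The second plane and the completion are constant between consecutive critical angles.

The second plane for $\theta=0$ bisects $P$, so it is the plane $\ell_\omega=0$ for some critical $\omega\in(0,\pi)$.
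To the angle $\omega$ we assign the frame of angle $0$ with its two planes exchanged.
Under our numbering rule, its completion is shifted by one position, so it has the opposite twist.

If the twist just before $\omega$ differs from the one assigned to $\omega$, we take $\theta=\omega$.
Otherwise, we follow the median of the functions $y-bx$ on $P$ over the interval $(0,\omega)$.
At each call we compute the twists just before and just after the queried angle.
(Suitable angles are found in linear time, as were $\theta^-$ and $\theta^+$.)
We stop if these twists differ, and otherwise keep a side that has opposite twists just inside its two ends.
The procedure must stop, for otherwise it would end with such an interval that has no critical angle in its interior.
So in $O(n\log n)$ time we obtain a critical angle $\theta$ and two tuples with opposite twists.
By continuity, each is a completion of a frame with first plane $\ell_\theta=0$, numbered by the same rule.

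\paragraph{The second plane.}
One open side of $\ell_\theta=0$ contains a set $C$ of $4k+3$ points, and the other a set $C'$ of $4k+2$ points.
Choose coordinates with $C\subset\{x>0\}$ and $C'\subset\{x<0\}$.
In both frames, the second plane has the form $y=bx+c(b)$, where $c(b)$ is the median of $y-bx$ on $C$.
Let $b_0\le b_1$ be the two slopes.

A slope $b$ gives a frame exactly if $c(b)$ lies between the two middle values of $y-bx$ on $C'$.
Now $c(b)$ is strictly decreasing, and these two values are strictly increasing.
Hence every $b\in[b_0,b_1]$ gives a frame, and for $b_0<b<b_1$ no point of $C'$ lies on the second plane.
On this open interval the completion is therefore unique and locally constant, except at the slopes where two points of $C$ attain the median.

If $b_0=b_1$, we apply Lemma~\ref{lem:finish} at once.
Otherwise, the tuple just inside each endpoint is a completion of the frame at that endpoint.
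If its twist differs from that of the given completion there, Lemma~\ref{lem:finish} applies again.
In the remaining case, the twists just inside the two endpoints are opposite, and we follow the median on $C$ as above.
In $O(n\log n)$ time, this yields a slope at which the twist changes.
The tuples just before and just after it are completions of the same frame, and Lemma~\ref{lem:finish} finishes the proof of Theorem~\ref{thm:direction}.

\section{Conclusion}
We have computed eight-partitions in $O(n\log n)$ time, with either a prescribed normal or a prescribed line direction.
Neither bound depends on the number of halving lines or planes.
In both cases the oracle rests on the balance point, which exists and is unique because two of the three planes already separate the classes.

We do not know whether linear time is possible.
The logarithmic factor comes from following medians exactly, which costs $O(\log m)$ oracle calls for each constant fraction of deleted points.
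It would also be interesting to treat the variant, due to Blagojevi\'c and Karasev (see~\cite{abrtw}), in which one plane is perpendicular to the other two.
Finally, Hadwiger's theorem gives two planes that four-partition two sets even when the sets are not separated.
Our proof of Lemma~\ref{lem:noreturn} uses the separation, and a fast algorithm for that case seems to need a different oracle.

\begin{thebibliography}{99}\small
\bibitem{abrtw} B.~Aronov, A.~Basit, I.~Ramesh, G.~Tasinato, and U.~Wagner. Eight-partitioning points in 3D, and efficiently too. \emph{Discrete Comput. Geom.}, 75(4):1331--1355, 2026. Preliminary version in SoCG 2024; arXiv:2403.02627.
\bibitem{avis} D.~Avis. Non-partitionable point sets. \emph{Inform. Process. Lett.}, 19(3):125--129, 1984.
\bibitem{bhj} I.~B\'ar\'any, A.~Hubard, and J.~Jer\'onimo. Slicing convex sets and measures by a hyperplane. \emph{Discrete Comput. Geom.}, 39:67--75, 2008.
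\bibitem{bereg} S.~Bereg. Computing generalized ham-sandwich cuts. \emph{Inform. Process. Lett.}, 112(13):532--534, 2012.
\bibitem{chazelle} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.}, 9:145--158, 1993.
\bibitem{cm} B.~Chazelle and J.~Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms}, 21:579--597, 1996.
\bibitem{dey} T.~K. Dey. Improved bounds for planar $k$-sets and related problems. \emph{Discrete Comput. Geom.}, 19:373--382, 1998.
\bibitem{sos} H.~Edelsbrunner and E.~P. M\"ucke. Simulation of simplicity. \emph{ACM Trans. Graph.}, 9:66--104, 1990.
\bibitem{fm} A.~Fakhrutdinov and O.~R. Musin. Algorithms for orthogonal partitioning into four parts. arXiv:2511.20866, 2025.
\bibitem{grunbaum} B.~Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.}, 10:1257--1261, 1960.
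\bibitem{hadwiger} H.~Hadwiger. Simultane Vierteilung zweier K\"orper. \emph{Arch. Math.}, 17:274--278, 1966.
\bibitem{lms} C.-Y. Lo, J.~Matou\v{s}ek, and W.~Steiger. Algorithms for ham-sandwich cuts. \emph{Discrete Comput. Geom.}, 11:433--452, 1994.
\bibitem{meg83} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM}, 30:852--865, 1983.
\bibitem{meg84} N.~Megiddo. Linear programming in linear time when the dimension is fixed. \emph{J. ACM}, 31:114--127, 1984.
\bibitem{meg85} N.~Megiddo. Partitioning with two lines in the plane. \emph{J. Algorithms}, 6:430--433, 1985.
\bibitem{openai} OpenAI. A power saving for planar halving lines. Preprint, \url{github.com/openai/math}, 2026.
\bibitem{ps} A.~Pilz and P.~Schnider. Bisecting three classes of lines. arXiv:1909.04419, 2019.
\bibitem{soberon} P.~Sober\'on. Four hyperplanes do not always equipartition a mass in $\R^4$. arXiv:2608.23312, 2026.
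\bibitem{sz} W.~Steiger and J.~Zhao. Generalized ham-sandwich cuts. \emph{Discrete Comput. Geom.}, 44:535--545, 2010.
\bibitem{ydep} F.~F. Yao, D.~P. Dobkin, H.~Edelsbrunner, and M.~S. Paterson. Partitioning space for range queries. \emph{SIAM J. Comput.}, 18(2):371--384, 1989.
\end{thebibliography}

\end{document}
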